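\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\bS}{\mathbb S}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\be}{\mathbf e_1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fE}{\mathfrak E}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\title[Strong shocks for the multi-dimensional outflow problem]{Asymptotic behavior toward planar shocks of arbitrary strength for the multi-dimensional outflow problem of barotropic Navier--Stokes equations}
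\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the barotropic Navier--Stokes equations in a two- or three-dimensional duct with an outflow end. We prove that a suitable weak solution converges in relative energy, at the hyperbolic scale, to the outgoing planar shock, provided that its density neither concentrates nor leaves arbitrarily long parts of the duct nearly empty. This bound on the density is assumed, with an arbitrary constant. There is no restriction on the strength of the shock, the size of the perturbation, the size of the viscosity or the width of the duct, and the viscous profile is not assumed to be spectrally stable. Supersonic far fields are included when the shock starts far enough from the outflow end. In an infinite duct we obtain the same conclusion for every Riemann solution without vacuum.
\end{abstract}

\maketitle
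\tableofcontents

\section{Introduction}

We study the barotropic Navier--Stokes equations in dimension $d=2$ or $3$:
\begin{equation}\label{NS}
\begin{aligned}
&\rho_t+\dv(\rho\bu)=0,\\
&(\rho\bu)_t+\dv(\rho\bu\otimes\bu)+\nabla p(\rho)=\dv\bS,\qquad \bS=\mu\nabla\bu+\mu'(\dv\bu)\mathrm{Id}.
\end{aligned}
\end{equation}
Here $p(\rho)=\rho^\gamma$ with $\gamma>1$, and $\mu>0$, $\mu'\ge0$ are constants. The gas fills a duct with axial coordinate $x\in I$, where $I=\R_+$ or $\R$. The cross-section is an interval or a rectangle of any size, and the side walls are free-slip. Reflection in these walls gives a solution on $\Omega=I\times\T$, where $\T$ is a flat torus of dimension $d-1$, whose transverse velocity is odd in the corresponding variable. We work on $\Omega$, give $\T$ total measure one, and denote the integral over $\T$ by $\av\cdot$. The only consequence of the symmetry that we use is
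\begin{equation}\label{sym}
\av{u_i}=0,\qquad 2\le i\le d.
\end{equation}
The \emph{outflow problem} is the case $I=\R_+$ with
\begin{equation}\label{BC}
\bu|_{x=0}=u_-\be,\quad u_-<0,\qquad (\rho,\bu)\to(\rho_+,u_+\be)\quad\text{as }x\to+\infty,\quad \rho_+>0.
\end{equation}

For the one-dimensional outflow problem, Matsumura \cite{Mat} predicted the asymptotic state from the Riemann problem for the Euler equations. Boundary layers and rarefaction waves were treated in \cite{KNZ,KZ}. Kang, Oh and Wang \cite{KOW} proved the stability of a weak viscous shock placed far from the boundary, under small perturbations and for subsonic or transonic far fields. They left open the case of large shocks with a supersonic far field. Kang, Kim and Lee \cite{KKL} extended the weak shock result to three dimensions, again for small perturbations.

On the whole line much more is known. Shocks of any strength are stable under small perturbations of zero mass \cite{VY,HH}. Large perturbations were treated by the method of $a$-contraction with shifts in \cite{KV21,ZZ}. Recently Mei and Yuan \cite{MY} removed both smallness conditions for density-dependent viscosities. These arguments rely on one-dimensional structure.

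In several dimensions, the stability of weak planar shocks under small perturbations is proved in \cite{WW}. Chen, Cheng, Vasseur and Wang \cite{CCVW} justified the inviscid limit toward weak planar shocks for nearly planar data and a degenerate viscosity. For strong shocks, the nonlinear theory is perturbative and assumes spectral stability of the profile \cite{Zum}, a property studied numerically in \cite{HLZ}. Moreover, the multi-dimensional Euler equations have infinitely many entropy solutions for suitable planar Riemann data \cite{CDK}. It is therefore not clear that a large multi-dimensional flow should approach the classical Riemann solution at all. The front might stay turbulent, radiate energy forever, and travel at another speed.

The purpose of this paper is to exclude such behavior as long as the density does not degenerate. We never compare the solution with a viscous profile.

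Let $u_+<u_-<0$, and let $\rho_->\rho_+$ and $\sigma$ be determined by the Rankine--Hugoniot conditions for a 2-shock:
\begin{equation}\label{RH}
\sigma(\rho_+-\rho_-)=\rho_+u_+-\rho_-u_-,\qquad
\sigma(\rho_+u_+-\rho_-u_-)=\rho_+u_+^2-\rho_-u_-^2+p(\rho_+)-p(\rho_-).
\end{equation}
The shock is \emph{outgoing} if $\sigma>0$. This is automatic when the far field is subsonic or transonic, that is, when
\begin{equation}\label{sub}
u_++\sqrt{p'(\rho_+)}\ge0.
\end{equation}

\subsection{Main results}
For a constant state $V=(v_V,u_V)$ with density $\rho_V=1/v_V$, the relative energy and its axial flux are
\begin{align*}
\cE_V&=\tfrac12\rho|\bu-u_V\be|^2+\frac{p(\rho)-p(\rho_V)-p'(\rho_V)(\rho-\rho_V)}{\gamma-1},\\
\cQ_V&=\cE_Vu_1+(p(\rho)-p(\rho_V))(u_1-u_V)-(\bu-u_V\be)\cdot\bS\be.
\end{align*}
We write $\cE_\pm,\cQ_\pm$ when $V=U_\pm:=(1/\rho_\pm,u_\pm)$, and put
\[
E(t;X)=\int_{\Omega\cap\{x<X\}}\cE_-(t)+\int_{\Omega\cap\{x>X\}}\cE_+(t).
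\]

A \emph{suitable weak solution} is a distributional solution of \eqref{NS} on $(0,\infty)\times\Omega$ with the following properties. We have $\rho\ge0$, $\bu\in L^2_{loc}([0,\infty);H^1_{loc}(\overline\Omega))$ and \eqref{sym}. The pair $(\rho,\rho\bu)$ is weakly continuous in time, and $E(t;0)$ is locally bounded. Finally, for $s=0$ and almost every $s>0$, and for all $t>s$,
\begin{equation}\label{LEI}
\int_\Omega\varphi\,\cE_V(t)+\mu\int_s^t\!\!\int_\Omega\varphi|\nabla\bu|^2\le\int_\Omega\varphi\,\cE_V(s)+\int_s^t\!\!\int_\Omega(\varphi_t\cE_V+\varphi_x\cQ_V).
\end{equation}
Here $\varphi(t,x)\ge0$ is any bounded Lipschitz function such that $\varphi_x$ has bounded support, and $V$ is any constant state subject to the rule
\begin{equation}\label{rule}
\begin{gathered}
V=U_-\text{ unless $\varphi$ vanishes near the left end of $I$},\\
V=U_+\text{ unless $\varphi$ vanishes near the right end of $I$}.
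\end{gathered}
\end{equation}
Smooth solutions that approach the far field fast enough satisfy \eqref{LEI}, because \eqref{BC} gives $\cQ_-\le0$ at $x=0$. The boundary condition enters our proof only in this way.

Our hypothesis on the density is that, for some $M\ge1$,
\begin{equation}\label{H}\tag{H}
\int_x^{x+M}\av\rho\,dx'\ge1,\qquad \int_x^{x+1}\av{\rho^4+p(\rho)^2}\,dx'\le M\qquad\text{for all }t\ge0,\ x\in I.
\end{equation}

\begin{theorem}\label{thm1}
Let $\gamma>1$, and consider an outgoing 2-shock \eqref{RH} of any strength. Let $(\rho,\bu)$ be a suitable weak solution of the outflow problem that satisfies \eqref{H}. Then
\begin{equation}\label{conv}
\lim_{t\to\infty}\frac{E(t;\sigma t)}{t}=0
\end{equation}
in each of the following cases.
\begin{enumerate}
\item[(i)] The far field satisfies \eqref{sub}. The initial data are arbitrary.
\item[(ii)] The far field is arbitrary, and $E(0;\beta)\le\delta_0\beta$ for some $\beta\ge\beta_0$. Here $\delta_0,\beta_0>0$ depend only on the equations, the duct, the shock and $M$.
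\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm2}
Let $\gamma>1$ and $I=\R$. Let $U_\pm$ be any two states whose Riemann solution $U^R(x/t)$ for the one-dimensional Euler equations contains no vacuum. Then every suitable weak solution that satisfies \eqref{H} obeys
\[
\lim_{t\to\infty}\frac1t\int_\Omega\cE_{U^R(x/t)}(t)=0.
\]
\end{theorem}

\begin{remark}
Both theorems are conditional. We neither construct solutions nor prove \eqref{H}. Thus they say that a global solution either converges to the Riemann solution or violates \eqref{H} for every $M$. The hypothesis holds whenever $\rho$ and $1/\rho$ are bounded, but it also allows vacuum regions and unbounded densities. It requires no bound on the velocity or on any derivative. In (ii), the perturbation can be arbitrarily large if the shock starts far enough from the boundary.
\end{remark}

\begin{remark}
By \eqref{conv}, $(\rho,\rho\bu)(t,t\,\cdot)$ converges strongly to the inviscid planar shock. This is weaker than the uniform convergence to a shifted profile obtained in \cite{KOW,KKL}. A uniform convergence of that kind would imply a stability property of the profile, which we do not assume. Our statement allows a front that keeps oscillating, and shows that it still has the speed and the downstream state given by \eqref{RH}.
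\end{remark}

\begin{remark}
We prove Theorem~\ref{thm1}(i) and Theorem~\ref{thm2} for any sequence of solutions with a common $M$, at times $T_n\to\infty$ such that $E^n(0;0)=o(T_n)$. After rescaling, this is an inviscid limit in which the viscosity and the width of the duct are both of order $1/T_n$. The data need not be nearly planar.
\end{remark}

The proof has three parts. First, we bound the oscillation of the density across the duct by the viscous dissipation. We use a multiplier of the type introduced by Lions \cite{Lio}, in a Galilean invariant form. It replaces the estimate of the density gradient used in the one-dimensional inviscid limit \cite{CP}. Second, we rescale as Chen and Frid \cite{CF} do for bounded one-dimensional solutions, and show by compensated compactness \cite{Tar,DiP} that every limit is a finite entropy solution of the $p$-system. Third, we identify the limit by the $a$-contraction of Leger and Vasseur \cite{LV} and Kang and Vasseur \cite{KV16}.

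That method requires strong traces, which we avoid by using a smooth weight and a Liouville theorem. For bounded solutions, Liouville theorems of this kind are due to Ancona, Marconi and Talamini \cite{AMT} in the plane and to Talamini \cite{Tal} in a half-plane. We borrow from them the idea of using entropies supported on opposite sides of a level of a Riemann invariant. Our velocities are unbounded, so we give a complete proof.

\section{Preliminaries}

This section concerns the $p$-system
\begin{equation}\label{psys}
v_t-u_y=0,\qquad u_t+P(v)_y=0,\qquad P(v)=v^{-\gamma},
\end{equation}
for states $U=(v,u)$ in a strip $\cU=[v_1,v_2]\times\R$ with $v_1>0$. We put $c(v)=\sqrt{-P'(v)}$ and
\[
e(U|V)=\tfrac12(u-u_V)^2+\int_{v_V}^v(P(v_V)-P(v'))\,dv',\qquad q(U|V)=(P(v)-P(v_V))(u-u_V).
\]
On $\cU\times\cU$ we have $e(U|V)\asymp|U-V|^2$.

\subsection{Shock waves}
An \emph{admissible jump} consists of $U_l,U_r\in\cU$ and a speed $|s|\le c(v_1)$ that satisfy the Rankine--Hugoniot conditions for \eqref{psys} and
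\[
\kappa:=(q-se)(U_l|V)-(q-se)(U_r|V)\ge0.
\]
The number $\kappa$ does not depend on $V$. We allow $U_l=U_r$. If $U_l\ne U_r$ and $s>0$, the convexity of $P$ gives $v_l<v_r$ and $s<c(v_l)$.

Fix a 2-shock $(U_-,U_+)$ in $\cU$, and write $e_\pm=e(\cdot|U_\pm)$ and $q_\pm=q(\cdot|U_\pm)$. For $a>1$ set
\[
F=ae_+-e_-,\qquad Q=aq_+-q_-.
\]
The following is a variant of the basic inequality of \cite{LV,KV16}.

\begin{lem}\label{lem:shock}
There are $s_0>c(v_+)$ and $a_0>1$ with the following property. For all $a\ge a_0$ and $\e>0$ there is a bounded Lipschitz function $\cV:\R\to[s_0,\infty)$ such that
\begin{equation}\label{alg}
Q_\alpha-\cV(F_\alpha)F_\alpha-(1+(a-1)\alpha)\kappa\le\e
\end{equation}
for every admissible jump and every $\alpha\in[0,1]$. Here $F_\alpha=\alpha F(U_l)+(1-\alpha)F(U_r)$, and $Q_\alpha$ is defined likewise. Moreover, every probability measure $\nu$ on $\cU$ with finite second moment satisfies
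\begin{equation}\label{alg2}
\int Q\,d\nu-\cV\Big(\int F\,d\nu\Big)\int F\,d\nu\le C-\int u^2\,d\nu.
\end{equation}
\end{lem}

\begin{proof}
$\bullet$ (The shock curve) For $0\le\tau<v_r$ define $s>0$, $S$ and $G$ by
\[
s^2=\frac{P(v_r-\tau)-P(v_r)}\tau,\qquad S(U_r,\tau)=(v_r-\tau,u_r+s\tau),\qquad G(U_r,\tau)=(q_--se_-)(S(U_r,\tau)).
\]
Then $U_-=S(U_+,\tau_*)$ for some $\tau_*>0$. Take $U_r=U_+$ and let $A(\tau)=\int_{v_+-\tau}^{v_+}(P-P(v_+))$, so that $A'=s^2\tau$. We have
\[
\kappa=\tfrac12s^3\tau^2-sA,\qquad e(U_+|S)=\tfrac32s^2\tau^2-A,\qquad G=\kappa+(q_--se_-)(U_+).
\]
Differentiation gives Lax's formula
\[
\partial_\tau G(U_+,\tau)=\partial_\tau s\,\big[e(U_+|S(U_+,\tau))-e(U_+|U_-)\big].
\]
Both $s$ and $e(U_+|S)$ have positive derivatives for $\tau>0$, and $G(U_+,\tau_*)=0$. Hence $G(U_+,\tau)\gtrsim(\tau-\tau_*)^2$ on compact subsets of $[0,v_+)$. The case $\tau=0$ allows us to fix $s_0>c(v_+)$ with
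\[
(q_--s_0e_-)(U_+)>0.
\]
Since $q_-$ and $e_-$ vanish to second order at $U_-$, we have $|\nabla_{U_r}G|\lesssim|U_r-U_+|+|\tau-\tau_*|$. Young's inequality then gives
\begin{equation}\label{Glow}
G(U_r,\tau)\ge-C|U_r-U_+|^2\qquad\text{for $U_r$ near $U_+$ and }0\le\tau\le v_r-v_1.
\end{equation}

$\bullet$ (Choice of $a_0$) As $a\to\infty$, the set $\Pi=\{F\le0\}$ shrinks to $U_+$, and near $U_+$ we have $q_+\le(c(v_+)+o(1))e_+$. Hence, for large $a$,
\begin{equation}\label{Pi}
c(v)<s_0,\qquad q_+-s_0e_+\le-C^{-1}|U-U_+|^2,\qquad Q-s_0F\le0\qquad\text{on }\Pi,
\end{equation}
with $C$ independent of $a$. For an admissible jump put
\[
J=(Q-sF)(U_r)-\kappa=(Q-sF)(U_l)-a\kappa=a(q_+-se_+)(U_r)-(q_--se_-)(U_l).
\]
Then
\[
Z:=Q_\alpha-s_0F_\alpha-(1+(a-1)\alpha)\kappa=J+(s-s_0)F_\alpha.
\]
We claim that $Z\le0$ whenever $F_\alpha\le0$. Let $U_i$ be one of $U_l,U_r$ at which $F$ is smallest, so that $U_i\in\Pi$. If $s\le s_0$ or $U_l=U_r$, then $Z\le(Q-s_0F)(U_i)\le0$. Otherwise $c(v_l)>s>s_0$, so $U_l\notin\Pi$ and $U_r\in\Pi$. In this case \eqref{Glow} and \eqref{Pi} give $Z\le J\le(C-a/C)|U_r-U_+|^2\le0$ for large $a$.

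$\bullet$ (Choice of $\cV$) The admissible jumps and values of $\alpha$ with $F_\alpha\le1$ form a compact set. So there is $\delta>0$ such that $Z\le\e$ whenever $F_\alpha\le\delta$. Since $Q$ grows linearly and $F$ quadratically in $u$, there are $B_1,B_2>0$ with $Q+u^2\le B_1+B_2F$ on $\cU$. Let $\cV=s_0$ on $(-\infty,0]$ and $\cV=s_0+B_2+B_1/\delta$ on $[\delta,\infty)$, and interpolate linearly. The left side of \eqref{alg} is at most $Z\le\e$ if $F_\alpha\le\delta$, and is nonpositive otherwise. Finally, \eqref{alg2} holds because $(B_2-\cV(f))f$ is bounded above for $f\ge\min F$.
\end{proof}

\subsection{Entropies}
An entropy pair $(\eta,\psi)$ solves $\psi_u=-\eta_v$ and $\psi_v=P'\eta_u$. Let $\fE$ be the space of smooth pairs on $\cU$ for which $\eta$ has compact support. Its elements are bounded, and it is separable in the uniform norm. Let $\fE^+$ consist of $\fE$ and the pairs $(v,u_0-u)$ with $u_0\in\R$.

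\begin{lem}\label{lem:triple}
Let $S\subset\cU$ be closed and contain more than one point. There are pairs $(\eta_1,\psi_1),(\eta_2,\psi_2)\in\fE$ and $(\eta_0,\psi_0)\in\fE^+$, and a constant $C$, such that on $S$, for $i=1,2$,
\begin{equation}\label{triple}
\begin{gathered}
\eta_i\not\equiv0,\qquad |\psi_i|\le C\eta_i,\qquad \eta_1\eta_2=0,\qquad C^{-1}\le\eta_0\le C,\\
(-1)^i(\eta_0\psi_i-\psi_0\eta_i)\ge C^{-1}\eta_i.
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
We use the kernels of \cite{LPT} and the related kernels for strong entropies used by Lu \cite{Lu}. Put
\[
\theta=\frac{\gamma-1}2,\qquad\lambda=\frac{1-\theta}{2\theta}>-\frac12,\qquad r(v)=\frac{\sqrt\gamma}{\theta}v^{-\theta},\qquad w=u+r,\qquad z=u-r.
\]
In these variables the entropy equations are $\psi_w=c\eta_w$ and $\psi_z=-c\eta_z$. Let $k$ be any of the kernels $(\pm(\xi-w))_+^\lambda(\pm(\xi-z))_+^\lambda$, or a sum of them. Since $cv=\theta r$, $v_w=-1/(2c)$ and $(\xi-w)k_w=-\lambda k$ in the sense of distributions, we have
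\[
\big(\theta(\xi-u)k\big)_w-c(vk)_w=\tfrac{1-\theta}2k+\theta(\xi-w)k_w=0.
\]
The computation for $z$ is the same. Hence, for $g\in C_c^\infty(\R)$,
\begin{equation}\label{pair}
\eta=v\int gk\,d\xi,\qquad\psi=\theta\int(\xi-u)gk\,d\xi
\end{equation}
is an entropy pair. It is smooth because $w-z$ is bounded away from zero on $\cU$.

Suppose that $S$ is unbounded. Take $k=(w-\xi)_+^\lambda(\xi-z)_+^\lambda$, which is supported in $|\xi-u|\le r(v_1)$. Choose two points of $S$ whose velocities $u^1<u^2$ are far apart. Let $g_i\ge0$ be supported in $(u^i-1,u^i+1)$ and positive at $u^i$. Define $(\eta_i,\psi_i)$ by \eqref{pair}, and let $(\eta_0,\psi_0)=(v,u_0-u)$ with $u_0=(u^1+u^2)/2$. Then
\[
\eta_0\psi_i-\psi_0\eta_i=v\int g_ik\,\big[\theta(\xi-u)+u-u_0\big]\,d\xi,
\]
and \eqref{triple} holds if $u^2-u^1$ is large enough.

Suppose that $S$ is bounded. One of $w,z$ takes two different values on $S$. Say it is $w$; otherwise exchange $w$ and $z$ in what follows. Choose nonzero functions $g_1,g_0,g_2\ge0$ with disjoint supports lying strictly between these two values, in this order from left to right. Use \eqref{pair} with
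\[
k_1=(\xi-w)_+^\lambda|\xi-z|^\lambda,\qquad k_2=(w-\xi)_+^\lambda|\xi-z|^\lambda,\qquad k_0=k_1+k_2.
\]
Then \eqref{triple} follows from
\[
\eta_0\psi_i-\psi_0\eta_i=\theta v\iint(\xi-\xi')\,(g_ik_i)(\xi)\,(g_0k_0)(\xi')\,d\xi\,d\xi'.
\]
Each entropy solves the wave equation $\eta_{vv}=c(v)^2\eta_{uu}$. By cutting off its Cauchy data on $v=v_1$ for large $|u|$, we obtain a pair in $\fE$ that is unchanged on $S$.
\end{proof}

\begin{lem}\label{lem:comp}
Let $U^n$ take values in $\cU$ and be bounded in $L^2_{loc}$ on an open set of $\R^2$. Assume that
\[
v^n_t-u^n_y=0,\qquad u^n_t+(P(v^n)+R^n)_y=0,\qquad R^n\to0\ \text{ in }L^1_{loc}.
\]
Assume also that, for each pair in $\fE$, $\eta(U^n)_t+\psi(U^n)_y$ is the sum of a locally bounded sequence of measures and a sequence tending to zero in $H^{-1}_{loc}$. Then a subsequence of $U^n$ converges in $L^2_{loc}$.
\end{lem}

\begin{proof}
By Murat's lemma \cite{Mur}, the entropy productions are relatively compact in $H^{-1}_{loc}$. By the div-curl lemma \cite{Tar}, the Young measure $\nu$ satisfies, at almost every point,
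\[
\nu(\eta\psi'-\eta'\psi)=\nu(\eta)\nu(\psi')-\nu(\eta')\nu(\psi)\qquad\text{for all }(\eta,\psi)\in\fE,\ (\eta',\psi')\in\fE^+.
\]
If $\nu$ is not a Dirac mass, apply Lemma~\ref{lem:triple} to its support and put $s_i=\nu(\psi_i)/\nu(\eta_i)$. Then $s_1=s_2$ and $s_1<s_0<s_2$, which is absurd. So a subsequence converges in measure to a solution $U$ of \eqref{psys}.

It remains to exclude concentration of $u^n$. Locally, let $x^n$ satisfy $(x^n_y,x^n_t)=(v^n,u^n)$. These functions are equicontinuous, so we may assume that they converge uniformly. Testing the second equation with $\varphi x^n$ gives
\[
\iint\varphi\big[(u^n)^2+(P(v^n)+R^n)v^n\big]=-\iint x^n\big[\varphi_tu^n+\varphi_y(P(v^n)+R^n)\big].
\]
The limit satisfies the same identity with $R=0$. Hence $\iint\varphi(u^n)^2\to\iint\varphi u^2$.
\end{proof}

We call a weak solution $U$ of \eqref{psys}, locally in $L^2$ and with values in $\cU$, a \emph{finite entropy solution} if
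\[
\fd:=-e(U|V)_t-q(U|V)_y\ge0
\]
and there is a Radon measure $\fm$ such that $|\eta(U)_t+\psi(U)_y|\le C_\eta\fm$ for each pair in $\fE$. The measure $\fd$ does not depend on $V$.

\section{Main estimates and proof of Theorem \ref{thm1}}

In this section we state the two main propositions and deduce Theorem~\ref{thm1}. Theorem~\ref{thm2} is proved in Appendix~\ref{app}. We often use the pointwise inequality
\begin{equation}\label{quasi}
\cE_{V'}\lesssim\cE_V+|V-V'|^2,
\end{equation}
valid for $V,V'$ in a compact set of states. In particular, $E(t;X')\lesssim E(t;X)+|X-X'|$.

\subsection{The hyperbolic limit}
Fix a smooth even probability density $K$ that is supported in $(-2M,2M)$ and positive on $[-M,M]$. At distance at least $3M$ from the boundary, define
\[
\bar\rho=K*\av\rho,\qquad\bar m=K*\av{\rho u_1},\qquad\bar u=\bar m/\bar\rho.
\]
By \eqref{H}, $1/\bar\rho$ lies in an interval $[v_1,v_2]$ that depends only on $M$. We enlarge it so that $\cU$ contains the states of the shock or of the Riemann solution.

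Consider suitable weak solutions $(\rho^n,\bu^n)$ that satisfy \eqref{H} with the same $M$, and numbers $T_n\to\infty$ with $E^n(0;0)\lesssim T_n$. The rescaled mass coordinate $y^n(t,x)$ is defined by
\[
(y^n_x,y^n_t)=(\bar\rho^n,-\bar m^n)(T_nt,T_nx),\qquad y^n(0,1)=0.
\]
If $I=\R_+$, we continue it as a constant in $x$ for $x<3M/T_n$.

\begin{prop}\label{prop:limit}
The following hold along a subsequence.

{\rm(a)} $y^n\to y$ locally uniformly on $[0,\infty)\times\overline I$. Put $b(t)=y(t,0)$, or $b=-\infty$ if $I=\R$, and let
\[
\cD=\{t>0,\ y>b(t)\},\qquad\cD_0=\{t\ge0,\ y>b(t)\}.
\]
The inverse $x(t,y)$ of $y(t,\cdot)$ satisfies $(x_y,x_t)=U$, where $U$ is a finite entropy solution on $\cD$. For every $R$, the integral $\int_{|y|<R}|U(t)|^2dy$ is bounded for $0<t<R$.

{\rm(b)} Let $\varphi\ge0$ be Lipschitz on $[0,t']\times\R$, with gradient compactly supported in $\cD_0$. Let $V$ obey \eqref{rule}, and put
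\[
A^n(t)=\int_I\varphi(t,y^n(t,x))\,\av{\cE^n_V}(T_nt,T_nx)\,dx.
\]
If $t_n\to t<t'$, then
\begin{equation}\label{limE}
\limsup_n\big(A^n(t_n)-A^n(0)\big)\le\int_0^t\!\!\int\big(\varphi_te(U|V)+\varphi_yq(U|V)\big)-\int_{\cD\cap\{s<t\}}\varphi\,d\fd.
\end{equation}
Moreover, $\liminf_nA^n(t)\ge\int_{b(t)}^\infty\varphi\,e(U(t)|V)\,dy$ for almost every $t$.
\end{prop}

We write $(\rho,m)=(y_x,-y_t)=(1/v,u/v)$ for the limit in Eulerian coordinates. It satisfies $\rho_t+m_x=0$.

\subsection{Construction of the weight and the shift}
Fix a smooth probability density $\omega$ supported in $(-1,1)$. Put $\omega_h=h^{-1}\omega(\cdot/h)$ and $H(y)=\int_{-\infty}^y\omega$. Let $a\ge a_0$, $\e>0$ and $\cV$ be as in Lemma~\ref{lem:shock}. Extend $U$ by $U_+$ outside $\cD$. For $y_0>b(0)$, define the shift by
\begin{equation}\label{shift}
\dot Y_h(t)=\cV\Big(\int\omega_h(y-Y_h(t))F(U(t,y))\,dy\Big),\qquad Y_h(0)=y_0.
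\end{equation}
The right side is bounded, measurable in $t$ and locally Lipschitz in $Y_h$, so there is a unique global solution. The weight is $H_h(t,y)=H((y-Y_h(t))/h)$. Set
\[
\cR_h(t)=\int_0^t\!\!\int\omega_h(y-Y_h)\big(Q(U)-\dot Y_hF(U)\big)\,dy\,ds-\int_{\{0<s<t,\ |y-Y_h|<2h\}}(1+(a-1)H_h)\,d\fd.
\]

\begin{prop}\label{prop:shift}
Every sequence $h\to0$ has a subsequence along which $Y_h$ converges locally uniformly to a Lipschitz function $Y$ with $\dot Y\ge s_0$, and
\[
\limsup_{h\to0}\cR_h(t)\le\e t\qquad\text{for all }t<t_*:=\inf\{t:Y(t)\le b(t)\}.
\]
\end{prop}

Propositions~\ref{prop:limit} and~\ref{prop:shift} are proved in Sections~\ref{sec:energy} and~\ref{sec:shift}.

\subsection{Proof of Theorem \ref{thm1}}
Take a sequence as above with $I=\R_+$. Given $\beta>0$, let $y_0=y(0,\beta)$ and $X(t)=x(t,Y(t))$. Then $X$ is continuous, $X(0)=\beta$, and $X(t_*)=0$ if $t_*<\infty$.

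Let $W^n_h$ be the sum of the two quantities $A^n$ that correspond to $(\varphi,V)=(1-H_h,U_-)$ and $(aH_h,U_+)$, and put $W_0=\limsup_h\limsup_nW^n_h(0)$. The sum of the two right sides in \eqref{limE} is at most $\cR_h(t)$. Hence, for $t_n\to t<t_*$,
\[
\limsup_h\limsup_nW_h^n(t_n)\le W_0+\e t.
\]
With \eqref{quasi}, this gives
\begin{equation}\label{F1}
\limsup_nT_n^{-1}E^n(T_nt_n;T_nX(t))\lesssim W_0+\e t.
\end{equation}
It also gives, for almost every $t<t_*$,
\begin{equation}\label{F2}
\int_{b(t)}^{Y(t)}e_-(U)\,dy+a\int_{Y(t)}^\infty e_+(U)\,dy\le W_0+\e t.
\end{equation}
Let $(\rho^X,m^X)$ be the step function equal to $(\rho_-,\rho_-u_-)$ for $x<X$ and to $(\rho_+,\rho_+u_+)$ for $x>X$. Then \eqref{F2} implies
\begin{equation}\label{F3}
\|(\rho,m)(t)-(\rho^{X(t)},m^{X(t)})\|^2_{L^2(\R_+)}\lesssim W_0+\e t.
\end{equation}
It remains to keep the shift away from the boundary and to locate it.

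\subsubsection*{Case (i)}
Let $T_n\to\infty$ and $E^n(0;0)=o(T_n)$, as is the case for a fixed solution. Then $y_x(0,\cdot)=\rho_+$. Take $\beta$ small and $\e=\beta$. For $t\le2$ we have $W_0+\e t\le C\beta$, with $C$ independent of $a$.

Put $\ell=Y(t)-y_0\ge s_0t$ and
\[
Z(t,y)=x(t,y)-\beta-v_+(y-y_0)-u_+t.
\]
Then $Z(0,\cdot)=0$ and $(Z_y,Z_t)=U-U_+$. Since $Y$ is increasing, the rectangle $(0,t)\times(Y(t),Y(t)+\ell)$ lies to the right of its graph. Averaging over this rectangle and using \eqref{F2}, we get, for almost every $t<\min\{t_*,2\}$,
\[
|Z(t,Y(t))|\le\int_{Y(t)}^{Y(t)+\ell}|v(t)-v_+|\,dy+\frac1\ell\int_0^t\!\!\int_{Y(t)}^{Y(t)+\ell}|u-u_+|\,dy\,ds\le C\sqrt{\ell\beta/a}.
\]
Condition \eqref{sub} says that $u_+\ge-v_+c(v_+)$. So $v_+\ell+u_+t\ge2c_1\ell$, where $2c_1=v_+(1-c(v_+)/s_0)>0$. We fix $a$ so large that
\[
X(t)\ge\beta+2c_1\ell-C\sqrt{\ell\beta/a}\ge\beta/2+c_1s_0t.
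\]
In particular, $t_*>2$.

Write $X=X_\beta$. The limit $(\rho,m)$ does not depend on $\beta$, so \eqref{F3} gives $|X_\beta-X_{\beta'}|\lesssim\beta+\beta'$ on $[0,2]$. Hence $X_\beta\to X_0$ uniformly as $\beta\to0$, with $X_0(0)=0$ and $X_0(t)>0$ for $t>0$. Moreover, $(\rho,m)=(\rho^{X_0},m^{X_0})$. Conservation of mass and \eqref{RH} give $X_0(t)=\sigma t$. Thus $|X_\beta(1)-\sigma|\lesssim\beta$, and \eqref{F1} yields
\[
\limsup_nT_n^{-1}E^n(T_n;\sigma T_n)\lesssim\beta.
\]
Since $\beta$ and the sequence were arbitrary, \eqref{conv} follows.

\subsubsection*{Case (ii)}
Fix $a=a_0$. We first prove an estimate on a finite time interval.

\begin{lem}\label{lem:step}
There is $\delta_0>0$ with the following property. For every $N$ there is $B(N)$ such that, if $\beta\ge B(N)$ and $E(0;\beta)\le\delta_0\beta$, then
\[
E(t;\beta+\sigma t)\le\sqrt{\beta(\beta+\sigma t)}\qquad\text{for }0\le t\le N\beta.
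\]
\end{lem}

\begin{proof}
Otherwise there is a sequence of counterexamples with $T_n:=\beta_n\to\infty$, at times $T_nt_n$ with $t_n\to\bar t\in[0,N]$. Start the shift at $X(0)=1$, and take $\e=\delta_0/(N+1)$. Then $W_0+\e t\lesssim\delta_0$ for $t\le N+1$. All implicit constants in this proof are independent of $N$ and $\delta_0$.

Put $\ell(t)=1+\sigma t$. Choose $\chi\in C_c^\infty(\R_+)$ equal to $1$ on $[\frac12,\frac32]$, and let
\[
\mathcal I(t)=\int(\rho-\rho^{\ell(t)})\,\chi(x/\ell(t))\,dx.
\]
Both $(\rho,m)$ and $(\rho^\ell,m^\ell)$ satisfy the continuity equation. As long as $|X-\ell|\le\ell/2$, the two step functions agree on the support of $\chi'(x/\ell)$. So \eqref{F3} gives
\[
|\dot{\mathcal I}|\lesssim\sqrt{\delta_0/\ell},\qquad|\mathcal I-(\rho_--\rho_+)(X-\ell)|\lesssim\sqrt{\delta_0\ell}.
\]
By continuity, the second bound also holds at $t=0$. Since $\sigma>0$, integration gives $|X-\ell|\lesssim\sqrt{\delta_0\ell}$, which is less than $\ell/4$ for small $\delta_0$. Therefore this bound persists on $[0,N+1]$, and $t_*>N$. By \eqref{F1},
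\[
\limsup_nT_n^{-1}E^n(T_nt_n;T_n\ell(t_n))\le C\sqrt{\delta_0\ell(\bar t)}<\sqrt{\ell(\bar t)}
\]
for small $\delta_0$. This is a contradiction.
\end{proof}

Choose $N$ with $1+\sigma N\ge\delta_0^{-2}$, and let $\beta_0=B(2N)$. We construct times $0=\tau_0<\tau_1<\cdots$, each admissible as $s$ in \eqref{LEI}, such that
\[
E(\tau_k;\ell_k)\le\delta_0\ell_k,\qquad\ell_k:=\beta+\sigma\tau_k.
\]
Given $\tau_k$, apply Lemma~\ref{lem:step} from that time. It shows that any admissible $\tau_{k+1}$ with $N\ell_k\le\tau_{k+1}-\tau_k\le2N\ell_k$ will do. In particular $\ell_k\to\infty$ and $\ell_{k+1}\le(1+2\sigma N)\ell_k$.

Fix $L>1$. For large $t$, choose $k$ with $\ell_k\le(\beta+\sigma t)/L<\ell_{k+1}$. Then $0\le t-\tau_k\le N'\ell_k$ with $N'$ independent of $t$, and $\ell_k\ge B(N')$ if $t$ is large. Lemma~\ref{lem:step} gives $E(t;\beta+\sigma t)\le(\beta+\sigma t)/\sqrt L$. Since $L$ is arbitrary, \eqref{conv} follows. \qed

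\section{Energy estimates and the hyperbolic limit}\label{sec:energy}

In this section we prove Proposition~\ref{prop:limit}. We drop the index $n$.

\subsection{The basic estimate}
\begin{lem}\label{lem:energy}
Every suitable weak solution satisfies
\[
E(t;0)+\int_0^t\|\nabla\bu\|_{L^2(\Omega)}^2\,ds\lesssim E(0;0)+1+t.
\]
\end{lem}

\begin{proof}
Let $\ell=1+t$, and let $\chi(x)$ increase linearly from $0$ to $1$ on $[\ell,2\ell]$. Add the inequalities \eqref{LEI} for $(1-\chi,U_-)$ and $(\chi,U_+)$. The difference $\cQ_+-\cQ_-$ is an affine function of $\rho u_1$ and $\rho u_1^2+p-\bS_{11}$. So it is bounded by $C(1+\cE_\pm+|\nabla\bu|)$. Hence $W=\int((1-\chi)\cE_-+\chi\cE_+)$ satisfies
\[
W(\tau)+\mu\int_0^\tau\|\nabla\bu\|_2^2\le W(0)+C\int_0^\tau\big(1+W/\ell+\|\nabla\bu\|_2/\sqrt\ell\,\big),\qquad\tau\le t.
\]
We conclude by Young's and Gr\"onwall's inequalities and \eqref{quasi}.
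\end{proof}

From now on $E(0;0)\lesssim T$, and we work in a box $t,|x|\lesssim T$. In this box,
\begin{equation}\label{basic}
\sup_t\int\rho|\bu|^2+\iint|\nabla\bu|^2\lesssim T.
\end{equation}
Let $S_x=(x-3M,x+3M)\times\T$, and put
\[
D(t,x)=\|\nabla\bu\|_{L^2(S_x)},\qquad\Theta(t,x)=\|\rho-\bar\rho(x)\|_{L^2(S_x)}\lesssim1.
\]
The number $\bar u(x)$ is the average of $u_1$ against a probability density that is bounded in $L^4(S_x)$. Moreover,
\[
\bar\rho\,\bar u_x=\int K'(x-x')\av{\rho(u_1-\bar u(x))}\,dx'.
\]
So \eqref{sym}, \eqref{H} and the Sobolev--Poincar\'e inequality give
\begin{equation}\label{slab}
\begin{gathered}
\|\bu-\bar u(x)\be\|_{L^6(S_x)}+|\bar u_x|\lesssim D,\qquad|\bar u|\lesssim\|\sqrt\rho\,\bu\|_{L^2(S_x)},\\
|\bar\rho_x|+\|p(\rho)-p(\bar\rho(x))\|_{L^1(S_x)}\lesssim\Theta.
\end{gathered}
\end{equation}
In the same way, $|\bar u(x')-\bar u(x)|\lesssim D(x)$ and $|\bar\rho(x')-\bar\rho(x)|\lesssim\Theta(x)$ for $|x'-x|\le1$. These bounds and \eqref{H} also show that $\cQ_V$ is locally integrable.

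\subsection{Oscillation of the density}
The next lemma shows that, on average, the density is as close to a constant on each slab as the velocity is.

\begin{lem}\label{lem:osc}
Let $\chi=\chi_0(t/T,x/T)$ with $0\le\chi_0\in C_c^\infty((0,\infty)\times I)$. Then $\iint\chi\,\Theta^2\,dx\,dt\lesssim T$ for large $T$.
\end{lem}

\begin{proof}
There is an odd vector field $\cG$ on $\R\times\T$, supported in $|x|<2M$ and smooth away from the origin, such that
\[
\dv\cG=\delta-K(x),
\]
and such that $\cG$ differs from a multiple of $\bx/|\bx|^d$ by a smooth field near the origin. Indeed, a radial cutoff of the gradient of the Newtonian potential has divergence $\delta-k$, with $k$ smooth and even. We add to it the field
\[
\be\int_{-\infty}^x(\av k-K)\,dx'+\nabla_\T\Delta_\T^{-1}(k-\av k).
\]
By \eqref{H}, $|\cG*\rho|\lesssim1$. Since $\cG$ annihilates constants and $\nabla\cG*$ is bounded on $L^2$, we have
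\begin{equation}\label{CZ}
\|\nabla\cG*\rho\|_{L^2((x,x+1)\times\T)}\lesssim\Theta(x).
\end{equation}

We test the momentum equation with $\chi\,\cG*\rho$. To justify this, first replace $\cG$ by a symmetric mollification. The bounds below are uniform in the mollification, which can then be removed because $\rho$ and $p$ are locally in $L^2$. The terms in which a derivative falls on $\chi$ are bounded by
\[
\frac CT\iint\big(\rho+p+\rho|\bu|^2+|\nabla\bu|\big)\lesssim T,
\]
where the integral is over the box. Hence
\begin{equation}\label{mor}
\iint\chi\,p\,(\rho-\bar\rho)=\iint\chi\,\bS:\nabla\cG*\rho-\iint\chi\rho\bu\cdot(\partial_t+\bu\cdot\nabla)(\cG*\rho)+O(T).
\end{equation}
In the rest of the proof a prime denotes evaluation at a second point $\bx'$.

$\bullet$ (The convective term) By the continuity equation and the evenness of $\nabla\cG$, the second integral on the right equals
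\[
\frac12\iiint\rho\rho'\,(\chi\bu-\chi'\bu')\cdot\big[(\bu-\bu')\cdot\nabla\big]\cG(\bx-\bx')\,d\bx\,d\bx'\,dt.
\]
Write $\chi\bu-\chi'\bu'=\chi(\bu-\bu')+(\chi-\chi')\bu'$, and recall that $|\nabla\cG(\mathbf z)|\lesssim|\mathbf z|^{-d}$. For $\mathbf z$ in the support of $\cG$, interpolation between $L^2$ and $L^6$ gives
\[
\|\bu-\bu(\cdot-\mathbf z)\|_{L^4((x,x+1)\times\T)}\lesssim|\mathbf z|^{1/4}D(x).
\]
Since $\rho$ is bounded in $L^4$ on each slab, the first part is $O(\iint D^2)=O(T)$. The second part is bounded by
\[
\frac CT\iiint\rho\rho'\,(|\bu|^2+|\bu'|^2)\,|\bx-\bx'|^{1-d}\lesssim\frac1T\iint\rho|\bu|^2\lesssim T.
\]
Here the integrals are restricted to the box and to $|x-x'|\lesssim1$, and we used $4>d$.

$\bullet$ (The viscous term) Moving the argument of $\chi$ by a bounded distance changes $\chi$ by $O(1/T)$. So \eqref{CZ} and \eqref{basic} bound the first integral on the right of \eqref{mor} by
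\[
C\sqrt T\Big(\iint\chi\Theta^2\Big)^{1/2}+CT.
\]

$\bullet$ (The pressure term) Since $K$ is even, the left side of \eqref{mor} equals
\[
\frac12\iiint\chi\,K(x-x')\,(p-p')(\rho-\rho')\,d\bx\,d\bx'\,dt+O(T),
\]
where $p'$ stands for $p(\rho')$. The integrand is nonnegative. Let $S$ be a slab of length $M$ on which $\rho$ has mean $\rho_S$. By \eqref{H}, $\rho_S\ge1/M$. Since $(p(\rho)-p(\rho_S))/(\rho-\rho_S)\ge\rho_S^{\gamma-1}$, we have
\[
\iint_{S\times S}(p-p')(\rho-\rho')=2M\int_S(p(\rho)-p(\rho_S))(\rho-\rho_S)\gtrsim\int_S|\rho-\rho_S|^2.
\]
By chaining overlapping slabs, $\Theta(x)^2$ is bounded by a constant times the integral of $\int_S|\rho-\rho_S|^2$ over the slabs $S$ centered within distance $3M$ of $x$. As $K$ is positive on $[-M,M]$, the left side of \eqref{mor} is at least $C^{-1}\iint\chi\Theta^2-CT$. The lemma follows from Young's inequality.
\end{proof}

\subsection{Proof of Proposition \ref{prop:limit}}
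$\bullet$ (The averaged equations) Averaging \eqref{NS} gives
\[
\bar\rho_t+\bar m_x=0,\qquad\bar m_t+\big(\bar\rho\bar u^2+p(\bar\rho)+R_1+R_2\big)_x=0,
\]
where
\[
R_1=K*\av{p(\rho)-\bS_{11}}-p(\bar\rho),\qquad R_2=\int K(x-x')\av{\rho(u_1-\bar u(x))^2}\,dx'.
\]
When we differentiate $R_2$ in $x$, the term containing $\bar u_x$ vanishes. So \eqref{slab} gives
\begin{equation}\label{R}
|R_1|\lesssim D+\Theta,\qquad|R_2|+|\partial_xR_2|\lesssim D^2.
\end{equation}

$\bullet$ (Compactness) The functions $y^n$ are uniformly bi-Lipschitz in $x$ away from the boundary, and $y^n_t$ is locally bounded in $L^\infty_tL^2_x$. So a subsequence converges locally uniformly. Define $U^n(t,y^n(t,x))=(1/\bar\rho,\bar u)(Tt,Tx)$. By \eqref{basic} and \eqref{slab}, $U^n$ is locally bounded in $L^\infty_tL^2_y$. It solves
\[
v_t-u_y=0,\qquad u_t+(P(v)+R_1+R_2)_y=0.
\]
For a pair in $\fE$ we have
\[
\eta_t+\psi_y=-(\eta_uR_1)_y+(\eta_u)_yR_1-\eta_u(R_2)_y.
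\]
By \eqref{slab} and \eqref{R}, the last two terms are bounded by $C_\eta T(D^2+\Theta^2)$, evaluated at $(Tt,Tx)$. By \eqref{basic} and Lemma~\ref{lem:osc}, this is bounded in $L^1_{loc}(\cD)$. For the same reason, $R_1\to0$ in $L^2_{loc}(\cD)$ and $R_2\to0$ in $L^1_{loc}(\cD)$.

Lemma~\ref{lem:comp} gives $U^n\to U$ in $L^2_{loc}(\cD)$. The limit satisfies $|\eta_t+\psi_y|\le C_\eta\fm$, where $\fm$ is a weak limit of $T(D^2+\Theta^2)$. The inverse of $y^n$ has derivatives $(v^n,u^n)$, so $(x_y,x_t)=U$.

$\bullet$ (The energy and its flux) Regard
\[
e^n=\av{\cE_V}/\bar\rho,\qquad q^n=\av{\cQ_V}-\bar u\av{\cE_V}
\]
as functions of the rescaled variables $(t,y)$. We claim that
\begin{equation}\label{eq}
(e^n,q^n)\to(e(U|V),q(U|V))\qquad\text{in $L^1$ on compact subsets of }\cD_0.
\end{equation}
Return to the original variables. Write $\tilde\bu=\bu-\bar u\be$ and $\bar U=(1/\bar\rho,\bar u)$. Expanding the definitions gives
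\begin{align*}
&|\cE_V-\bar\rho\,e(\bar U|V)|+|\cQ_V-\bar u\cE_V-q(\bar U|V)|\\
&\qquad\lesssim(1+\bar u^2)\big(|\rho-\bar\rho|+|p-p(\bar\rho)|+(1+\rho+p)|\tilde\bu|+|\nabla\bu|\big)+|\tilde\bu||\nabla\bu|+\rho|\tilde\bu|^2+\rho|\tilde\bu|^3.
\end{align*}
On the slab $(x,x+1)\times\T$ we have $\|\tilde\bu\|_6\lesssim D$ and
\[
\int\rho|\tilde\bu|^3\le\|\sqrt\rho\,\tilde\bu\|_2\|\sqrt\rho\|_6\|\tilde\bu\|_6^2\lesssim T^{1/2}D^2.
\]
So the integral of the error over this slab is bounded by
\begin{equation}\label{err}
C(1+k^2)(\Theta+D)+CT^{1/2}D^2,\qquad k(t,x):=\sup_{[x,x+1]}|\bar u|.
\end{equation}
In the box, $\int k^2dx\lesssim T$ and $\sup_xk^2\lesssim1+T^{1/2}\|\nabla\bu(t)\|_2$. Hence $\iint k^4\lesssim T^{5/2}$. By \eqref{basic} and Lemma~\ref{lem:osc}, the integral of \eqref{err} over the part of the box where $t\ge\delta T$ and the distance to the boundary is at least $\delta T$ is $O_\delta(T^{7/4})$. Over the part where $t<\delta T$, we use $\Theta\lesssim1$ and obtain $O(\delta T^2)+O(T^{7/4})$. After rescaling, both are divided by $T^2$. Finally, $U^n$ converges in $L^2_{loc}(\cD)$ and is locally bounded in $L^\infty_tL^2_y$. This proves \eqref{eq}.

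$\bullet$ (Conclusion) Use $\varphi(t/T,y^n(t/T,x/T))$ as a test function in \eqref{LEI}. This gives
\[
A^n(t_n)-A^n(0)\le\int_0^{t_n}\!\!\int(\varphi_te^n+\varphi_yq^n)\,dy\,ds.
\]
By \eqref{eq}, we may pass to the limit on the right. For $\varphi$ compactly supported in $\cD$ we obtain $\fd\ge0$, which completes (a).

For general $\varphi$, apply the limiting inequality to $\varphi(1-\zeta)$, where $0\le\zeta\le1$ is smooth and compactly supported in $\cD\cap\{s<t\}$. This produces the extra term $-\int\varphi\zeta\,d\fd$. Letting $\zeta\uparrow1$ gives \eqref{limE}. The last assertion of (b) follows from \eqref{eq} and Fatou's lemma, after passing to a subsequence. \qed

\section{Estimates along the shift}\label{sec:shift}

In this section we prove Proposition~\ref{prop:shift}. At almost every time, the solution seen from $Y_h$ at scale $h$ will turn out to be a constant or a single jump. Then Lemma~\ref{lem:shock} applies.

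\subsection{A Liouville theorem}
\begin{lem}\label{lem:liou}
Let $\mathcal H$ be $\R^2$ or one of the half-planes $\{\pm(y-st)>0\}$. Let $U\in L^2_{loc}(\mathcal H;\cU)$ satisfy $\eta(U)_t+\psi(U)_y=0$ in $\mathcal H$ for every pair in $\fE^+$. In the case of a half-plane, assume that for each pair in $\fE$ the potential $\Phi$, defined by $(\Phi_y,\Phi_t)=(\eta(U),-\psi(U))$, is affine on $\partial\mathcal H$. Then $U$ is constant.
\end{lem}

\begin{proof}
Suppose not, and apply Lemma~\ref{lem:triple} to the essential range of $U$. Let $\Phi_0,\Phi_1,\Phi_2$ be the potentials of the three pairs. The function $\Phi_0$ is continuous and strictly increasing in $y$. For $i=1,2$, the function $\Phi_i$ is Lipschitz and nonconstant, and
\begin{equation}\label{cone}
|\partial_t\Phi_i|\le C\,\partial_y\Phi_i,\qquad\eta_1\psi_2-\eta_2\psi_1=0\quad\text{a.e.}
\end{equation}

$\bullet$ (No flux through the boundary) Assume that $\mathcal H=\R^2$, or that $\Phi_1$ and $\Phi_2$ are constant on $\partial\mathcal H$. In the second case extend them to $\R^2$ by these constants. Choose $t_i$ such that $\Phi_i(t_i,\cdot)$ is not constant. Let $G_i$ be smooth and nondecreasing from $0$ to $1$, with $G_i'$ supported in the interior of the range of $\Phi_i(t_i,\cdot)$. By \eqref{cone}, for every $t$, the function
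\[
f_i=\partial_yG_i(\Phi_i)=G_i'(\Phi_i)\eta_i
\]
is a probability density in $y$ with compact support inside $\mathcal H$. Let
\[
\mathcal N(t)=\int G_1(\Phi_1)f_2\,dy.
\]
This is the probability that a point drawn from $f_1$ lies to the left of a point drawn from $f_2$. It is constant in time, because
\[
\dot{\mathcal N}=\int G_1'G_2'\,(\eta_1\psi_2-\eta_2\psi_1)\,dy=0.
\]

On the other hand, for every smooth nondecreasing function $\chi$, \eqref{triple} gives
\[
\frac d{dt}\int f_2\,\chi(\Phi_0-t/C)\,dy=\int\chi'G_2'\,\big(\eta_0\psi_2-\psi_0\eta_2-\eta_2/C\big)\,dy\ge0.
\]
Hence, on the support of $f_2(t)$, we have $\Phi_0\ge t/C-C'$ for $t>0$ and $\Phi_0\le t/C+C'$ for $t<0$. In the same way, on the support of $f_1(t)$, we have $\Phi_0\le-t/C+C'$ for $t>0$ and $\Phi_0\ge-t/C-C'$ for $t<0$. So $\mathcal N(t)=1$ for large positive $t$ and $\mathcal N(t)=0$ for large negative $t$. This is a contradiction.

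$\bullet$ (Nonzero flux) In the remaining case we use only \eqref{cone} and $\eta_1\eta_2=0$. These are preserved by reflection in $y$ and by exchanging the indices. So we may assume that $\mathcal H=\{y>st\}$ and that $\Phi_1$ has nonzero slope on $\partial\mathcal H$.

Then $\Phi_1$ takes arbitrarily large values on $\partial\mathcal H$. By \eqref{cone}, $\Phi_1(t,y)\to\infty$ as $y\to\infty$, locally uniformly in $t$. After adding a constant to $\Phi_2$, there is a number $j$ such that $G=\Phi_2-j\Phi_1$ vanishes on $\partial\mathcal H$. Both $G$ and $\Phi_1$ are annihilated by $\eta_1\partial_t+\psi_1\partial_y$. Therefore, for $0\le\chi\in C_c^\infty(\R)$, the integral
\[
\int_{st}^\infty\eta_1\,\chi(\Phi_1)\,G^2\,dy
\]
is independent of $t$. It vanishes at times when $\Phi_1(t,st)$ lies above the support of $\chi$. Hence $G=0$ almost everywhere on $\{\eta_1>0\}$.

Consequently $0=G_y=-j\eta_1$ almost everywhere on this set, and so $j=0$. Thus $\Phi_2$ vanishes on $\partial\mathcal H$ and on $\{\eta_1>0\}$. The latter set is unbounded in $y$ for almost every $t$, and $\Phi_2$ is nondecreasing in $y$. Hence $\Phi_2\equiv0$, which is again a contradiction.
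\end{proof}

\subsection{Proof of Proposition \ref{prop:shift}}
The curves $Y_h$ are uniformly Lipschitz and $\dot Y_h\ge s_0$. So we may assume that $Y_h\to Y$ locally uniformly. Let $\Gamma$ be the graph of $Y$ over $(0,t_*)$.

$\bullet$ (Reduction to time intervals of length $h$) By \eqref{alg2}, $\cR_h$ is the distribution function of a signed measure $\mathfrak r_h$ in time, and
\begin{equation}\label{upper}
\mathfrak r_h\le\Big(C-\int\omega_h(y-Y_h)u^2\,dy\Big)\,dt.
\end{equation}
Hence
\[
\cR_h(t)\le\int_0^{t-h}h^{-1}\mathfrak r_h((s,s+h))\,ds+2Ch.
\]
By Fatou's lemma, it suffices to prove that, along a subsequence,
\begin{equation}\label{goal}
\limsup_{h\to0}h^{-1}\mathfrak r_h((s,s+h))\le\e\qquad\text{for almost every }s\in(0,t_*).
\end{equation}

$\bullet$ (Choice of $s$) Let $B_{Rh}(s)$ be the disc of radius $Rh$ centered at $(s,Y_h(s))$. For a compact interval $I'\subset(0,t_*)$, Fubini's theorem gives
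\[
\int_{I'}h^{-1}\fm(B_{Rh}(s)\setminus\Gamma)\,ds\le2R\,\fm(\Gamma_h\setminus\Gamma),
\]
where $\Gamma_h$ is a neighborhood that shrinks to a compact part of $\Gamma$. The right side tends to zero. So, along a subsequence and for almost every $s$,
\begin{equation}\label{small}
h^{-1}\fm(B_{Rh}(s)\setminus\Gamma)\to0\qquad\text{for every }R.
\end{equation}

For each pair in $\fE$, the field $(\eta(U),\psi(U))$ is bounded and its divergence is a measure. By the Gauss--Green formula for such fields \cite{CF2}, it has normal traces $j^\pm_\eta\in L^\infty$ on the two sides of $\Gamma$. That is, for test functions $\varphi$ supported in $\{0<t<t_*\}\cap\cD$,
\begin{equation}\label{GG}
\iint_{y\gtrless Y}(\eta\varphi_t+\psi\varphi_y)+\int_{y\gtrless Y}\varphi\,d(\eta_t+\psi_y)=\mp\int j_\eta^\pm(t)\,\varphi(t,Y(t))\,dt.
\end{equation}
Fix $s$ such that \eqref{small} holds, $Y$ is differentiable at $s$, and $s$ is a Lebesgue point of $j^\pm_\eta$ for all pairs in a countable dense subset of $\fE$. Almost every $s$ has these properties.

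$\bullet$ (Blow-up) Pass to a subsequence that realizes the upper limit in \eqref{goal}. We may assume that this limit is finite. Put
\[
U_h(\tau,y)=U(s+h\tau,Y_h(s)+hy),\qquad\widetilde Y_h(\tau)=\frac{Y_h(s+h\tau)-Y_h(s)}h.
\]
By \eqref{upper}, the integral $\int_0^1\!\int\omega(y-\widetilde Y_h)u_h^2\,dy\,d\tau$ is bounded. By \eqref{psys}, $\nabla u_h=(-\partial_yP(v_h),\partial_\tau v_h)$ is bounded in $H^{-1}(B)$ for every disc $B$. Ne\v cas's inequality \cite{Nec} states that $\|f-f_B\|_{L^2(B)}\le C_B\|\nabla f\|_{H^{-1}(B)}$, where $f_B$ is the mean of $f$ on $B$. Together these facts show that $U_h$ is bounded in $L^2_{loc}(\R^2)$.

The entropy productions of $U_h$ are locally bounded measures. Off the rescaled curve $\Gamma$ they tend to zero by \eqref{small}, and on it they have bounded density by \eqref{GG}. By Lemma~\ref{lem:comp}, a subsequence of $U_h$ converges in $L^2_{loc}(\R^2)$ to some $\widetilde U$. We may also assume that $\widetilde Y_h\to\widetilde Y$ locally uniformly, and that $(Y(s)-Y_h(s))/h$ has a limit $y_*\in[-\infty,\infty]$.

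If $y_*$ is infinite, then $\widetilde U$ conserves all pairs in $\fE^+$ on $\R^2$. By Lemma~\ref{lem:liou}, it is constant.

If $y_*$ is finite, the rescaled curves converge to the line $L(\tau)=y_*+\dot Y(s)\tau$, and $\widetilde U$ conserves all pairs off this line. Passing to the limit in \eqref{GG}, we find that the normal traces on each side of the line are constant. So the potentials are affine there, first for the countable set of pairs and then, by density, for all pairs in $\fE$. By Lemma~\ref{lem:liou}, $\widetilde U$ is constant on each side of the line.

Thus $\widetilde U$ is a constant or an admissible jump across $L$. By the convergence in $L^2_{loc}$, the rescaled measures $\fd$ converge weakly to zero in the first case, and to $\kappa\,d\tau$ on $L$ in the second.

$\bullet$ (Conclusion) In the case of a jump put $\alpha(\tau)=H(L(\tau)-\widetilde Y(\tau))$. The averages of $F(U_h)$ and $Q(U_h)$ against $\omega(y-\widetilde Y_h)$ converge in $L^1(0,1)$ to $F_\alpha$ and $Q_\alpha$, and the map $f\mapsto\cV(f)f$ is Lipschitz. By \eqref{shift} and the lower semicontinuity of measures on open sets,
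\[
\lim_{h\to0} h^{-1}\mathfrak r_h((s,s+h))\le\int_0^1\Big[Q_\alpha-\cV(F_\alpha)F_\alpha-(1+(a-1)\alpha)\,\kappa\,\mathbf 1_{\{|L-\widetilde Y|<2\}}\Big]d\tau.
\]
Where $|L-\widetilde Y|<2$, the integrand is at most $\e$ by \eqref{alg}. Elsewhere $\alpha\in\{0,1\}$, and we apply \eqref{alg} to a jump with equal states. The same applies when $\widetilde U$ is constant. This proves \eqref{goal}. \qed

\appendix

\section{Proof of Theorem \ref{thm2}}\label{app}

Let $T_n\to\infty$ and $E^n(0;0)=o(T_n)$. Apply Proposition~\ref{prop:limit}, and add a constant to the mass coordinate so that $y(0,0)=0$. Let $U_0=U_\pm$ for $\pm y>0$. The differences $\cE_V-\cE_\pm$ are affine in $(\rho,\rho u_1)$, so in Proposition~\ref{prop:limit}(b) we have
\[
A^n(0)\to\int\varphi(0,y)\,e(U_0|V)\,dy.
\]
There is $\Lambda$ such that $|q|\le\Lambda e$ on $\cU\times\cU$. Using test functions whose edges move inward with speed $\Lambda$, we obtain $U=U_\pm$ for $\pm y>\Lambda t$. Lemma~\ref{lem:energy} then gives $\|U(t)-U_0\|^2_{L^2(\R)}\lesssim t$ for almost every $t$.

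\subsection{Identification of the limit}
Let $U^L(t,y)$ be the Riemann solution in mass coordinates, and let $U_m$ be its middle state. Its 1-wave lies in $y<0$ and its 2-wave in $y>0$. Define $\widehat U$ as follows. On each of these two half-lines, $\widehat U=U_m$ if the wave there is a shock, and $\widehat U=U^L$ otherwise. Then $\widehat U$ is a locally Lipschitz solution for $t>0$ with $\widehat u_y\ge0$. Since $P$ is convex,
\begin{equation}\label{rare}
e(U|\widehat U)_t+q(U|\widehat U)_y=-\fd-\widehat u_y\big[P(v)-P(\widehat v)-P'(\widehat v)(v-\widehat v)\big]\le-\fd.
\end{equation}

Fix a small $\beta>0$. If the 2-wave is a shock, let $H_h$ be the weight of Proposition~\ref{prop:shift} for the shock $(U_m,U_+)$, with $y_0=\e=\beta$. Otherwise let $H_h=0$. Define $H_h^*$ in the same way for the 1-wave, through the symmetry $(y,u)\mapsto(-y,-u)$. We use one large $a$ for both. The two shifts move away from $y=0$, so for small $h$ we have $\widehat U=U_m$ near each of them. Consider
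\[
W_h(t)=\int\Big[aH_h^*\,e(U|U_-)+(1-H_h-H_h^*)\,e(U|\widehat U)+aH_h\,e(U|U_+)\Big]dy.
\]
The integrand has bounded support, and $W_h(t)\lesssim\beta+t$ for almost every small $t$. By \eqref{rare} and Proposition~\ref{prop:shift}, $\limsup_hW_h(t)\lesssim\beta$ for almost every $t<2$.

We let $\beta\to0$ as in case (i) of Theorem~\ref{thm1}. The shifts converge uniformly to curves that start at the origin and stay in their half-lines. The function $U$ equals $\widehat U$ between these curves, and equals $U_\pm$ beyond them. The equation $v_t=u_y$ forces each curve to move with the Rankine--Hugoniot speed. So $U=U^L$ for $t<2$. Since $(x_y,x_t)=U$ and $x(0,0)=0$, the limit in Eulerian coordinates is $U^R(x/t)$.

\subsection{Convergence of the energy}
Given $\delta>0$, choose a finite Lipschitz partition of unity $\{\varphi_k(y)\}$ and constant states $V_k$ such that
\[
\sum_k\int\varphi_k\,|U^L(1,y)-V_k|^2\,dy\le\delta.
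\]
The two members with unbounded support have $V_k=U_\pm$. Since $U=U^L$, the right side of \eqref{limE} for $(\varphi_k,V_k)$ at $t=1$ equals
\[
\int\varphi_k\,e(U^L(1)|V_k)\,dy-\int\varphi_k\,e(U_0|V_k)\,dy.
\]
Hence $\limsup_n\sum_kA^n_k(1)\lesssim\delta$. By \eqref{quasi} and the locally uniform convergence of $y^n$,
\[
\limsup_n\frac1{T_n}\int_\Omega\cE^n_{U^R(x/T_n)}(T_n)\lesssim\delta.
\]
Since $\delta$ and the sequence were arbitrary, the theorem follows. \qed

\end{document}
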